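# A Trichotomy for Inferring Phylogenetic Networks from Least Common Ancestors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A least common ancestor (LCA) constraint compares the LCAs of two pairs of leaves. Realizability of such constraints is decidable in polynomial time for trees (Aho et al., 1981) and for arbitrary directed acyclic graphs, or DAGs (Lindeberg et al., 2025). The network classes used in phylogenetics lie between these extremes, and Lindeberg et al. asked what happens for them.

We answer this question for every class of networks that contains the trees and is closed under adding and deleting leaves. Such a class realizes the same constraint sets as trees, or the same constraint sets as arbitrary DAGs, or it has an NP-hard realizability problem. One invariant, the *breadth* of the class, determines which case occurs. We also prove NP-hardness for binary, tree-child and normal networks. Moreover, the level and the number of hybrids are NP-hard to approximate within $m^{1-\varepsilon}$ on inputs of size $m$, even if one hybrid suffices. Finally, we obtain the factor $n^{1-\varepsilon}$ for the classical problem of constructing a binary network of minimum level from rooted triplets on $n$ leaves. Both exponents are optimal.

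## 1 Introduction

Evolutionary histories are often assembled from statements of the form "the LCA of $a$ and $b$ is a descendant of the LCA of $c$ and $d$". The BUILD algorithm of Aho et al. [1] decides in polynomial time whether one tree satisfies a given collection of such statements. Lindeberg et al. [13] recently solved the corresponding problem for DAGs: if there is any solution, then a canonical network is one. Their theory has since been extended to forbidden constraints [7] and to LCA-based triples [8]. Hellmuth et al. [10] showed that several kinds of networks can be recovered when *all* of their LCA constraints are known.

When the constraints are incomplete, the canonical network may be far more tangled than necessary. For this reason, Lindeberg et al. [13, Sec. 9] asked when constraints can be realized within a prescribed class of networks. They also asked how hard it is to minimize the number of hybrids, in total or per biconnected component. To our knowledge, these questions have remained open.

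Related questions have a longer history for rooted triplets that are to be embedded in a binary network. Deciding whether a level-$k$ network exists is NP-hard for $k=1$ [12] and for each larger $k$ [11]. For dense triplet sets and fixed $k$ it is polynomial [9]. These hardness results treat one level at a time, and they do not exclude finding a network of moderately larger level. For trees, Bodirsky et al. [6] classified the complexity as the *constraint language* varies. Here we keep the constraints of Aho et al. and let the *class of networks* vary.

Our main result is that, under natural closure assumptions and unless $\mathrm P=\mathrm{NP}$, the two known tractable cases are the only ones.

After fixing terminology in Section 2, we introduce *cubes* and *breadth* in Section 3. A sufficiently large cube contains a realization of any prescribed realizable set of constraints. In Section 4, we show that it is NP-hard to distinguish constraints that are realized by a network with four inner vertices from constraints that force a large cube (Theorem 10). Hence, avoiding any one fixed realizable pattern is already intractable. In Section 5, we derive the trichotomy (Theorem 14): classes of breadth one behave like trees, classes of infinite breadth behave like arbitrary DAGs, and all others are NP-hard.

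Binary and tree-child networks do not satisfy the closure assumptions. We treat them in Section 6 by a second reduction, which also settles both hybrid minimization problems with an optimal inapproximability exponent (Theorem 16). In Section 7, we adapt its idea to embedded triplets. Level $n-1$ always suffices for them [11], and we show that distinguishing level $1$ from level greater than $n^{1-\varepsilon}$ is NP-hard (Theorem 19). Section 8 lists what remains open.

## 2 Basics

**Sets and Relations.** We put $[k]=\{1,\dots,k\}$ and otherwise follow [13]. For a finite non-empty set $X$, the set $\mathcal P_2(X)$ consists of the subsets $ab=\{a,b\}$, where $a=b$ is allowed. The elements of a relation $R$ on $\mathcal P_2(X)$ are called *constraints*. The set $\operatorname{supp}_R^+$ consists of the members of $\mathcal P_2(X)$ that occur in $R$, together with all $xx$ for $x\in X$. We call $R$ *acyclic* if its transitive closure $\operatorname{tc}(R)$ is asymmetric. In that case we also write a constraint $(ab,cd)$ as $ab<cd$.

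**Graphs.** A *DAG on $X$* has $X$ as its set of *leaves*, that is, vertices of out-degree zero. All other vertices are *inner*. We write $u\preceq v$ if there is a possibly trivial directed path from $v$ to $u$. We then say that $v$ is an *ancestor* of $u$, or lies *above* $u$.

A *network* is a DAG with one root, and a *hybrid* is a vertex of in-degree at least two. A *tree* is a network without hybrids. It is *phylogenetic* if no vertex has out-degree one. A network is *binary* if its root has out-degree two and every other vertex has in- and out-degree $(1,2)$, $(2,1)$ or $(1,0)$. A DAG is *tree-child* if each inner vertex has a child of in-degree one. It is *normal* if, in addition, it has no *shortcut*, that is, no arc whose ends are also joined by a longer directed path.

Cycles, cut arcs, minors and *blocks* (biconnected components) refer to the underlying undirected graph. The *level* of a DAG is the maximum, over its blocks $K$, of the number of vertices with at least two in-arcs in $K$. It is at most the number of hybrids.

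**Least common ancestors.** If the leaves $a,b$ of $G$ have exactly one $\preceq$-minimal common ancestor, we denote it by $\operatorname{lca}(ab)$ and say that it is *well-defined*. Since every common ancestor lies above a minimal one, every vertex $t$ then satisfies
$$\operatorname{lca}(ab)\preceq t\iff a\preceq t\text{ and }b\preceq t. \tag{1}$$
The relation $\trianglelefteq_G$ consists of all $(ab,cd)$ whose LCAs are well-defined and satisfy $\operatorname{lca}(ab)\preceq\operatorname{lca}(cd)$.

**Definition 1 (Realization [13]).** A DAG $G$ on $X$ *realizes* a relation $R$ on $\mathcal P_2(X)$ if $\operatorname{lca}(p)$ is well-defined for all $p\in\operatorname{supp}_R^+$ and each $(p,q)\in R$ satisfies
$$\operatorname{lca}(p)\prec\operatorname{lca}(q)\ \text{ if }(q,p)\notin\operatorname{tc}(R),\qquad \operatorname{lca}(p)=\operatorname{lca}(q)\ \text{ otherwise.}$$

For acyclic $R$, this is the *strict* realization of [13]. Whether $G$ realizes $R$ depends only on $\trianglelefteq_G$. We say that $G$ *contains a realization* of a relation $Q$ on $\mathcal P_2(Y)$ if the conditions of Definition 1 hold for $Q$ after $Y$ is identified with some set of leaves of $G$.

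All classes of DAGs are closed under renaming leaves. For a class $\mathscr N$, the problem $\mathrm{REAL}(\mathscr N)$ asks whether a given relation is realized by a member of $\mathscr N$.

**Theorem 2 ([13, Secs. 5 and 6]).** *One can decide in polynomial time whether $R$ is realized by some DAG and, if so, construct a network that realizes $R$ and has at most $|\operatorname{supp}_R^+|+1$ vertices.*

**Hard problems.** It is *NP-hard to distinguish* (a) from (b) if some polynomial-time reduction maps the yes-instances of an NP-complete problem to (a) and its no-instances to (b). We use two standard problems.

In *Set Splitting*, we are given $V=[s]$ and a non-empty set $E$ of three-element subsets of $V$, called edges. The question is whether there is a *splitting*, that is, a red–blue coloring of $V$ without a monochromatic edge. This problem is NP-complete [14]. Whenever we write an edge as $e=\{u,v,w\}$, we assume $u<v<w$.

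A *Label Cover* instance over a finite alphabet $\Sigma$ is a bipartite graph $(U,V,E)$ with $E\neq\emptyset$, together with a map $\pi_{uv}\colon\Sigma\to\Sigma$ for each edge $uv$, where $u\in U$ and $v\in V$. A labeling $\lambda\colon U\cup V\to\Sigma$ *satisfies* $uv$ if $\pi_{uv}(\lambda(u))=\lambda(v)$.

**Theorem 3 ([2, 3, 15]).** *For every $\delta>0$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which no labeling satisfies more than a $\delta$-fraction of the edges.*

## 3 Cubes and Breadth

In this section, we introduce the invariant behind our classification. It is modeled on the breadth of a lattice [5].

**Definition 4 (Cube, breadth).** Let $k\ge1$. A *$k$-cube* in a DAG $G$ is a family $(x_A)_{A\subseteq[k]}$ of distinct leaves such that, for all $A,B,C\subseteq[k]$ with $B\ne C$, the vertex $\operatorname{lca}(x_Bx_C)$ is well-defined and
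$$x_A\preceq\operatorname{lca}(x_Bx_C)\iff A\subseteq B\cup C .$$
The *breadth* $\beta(G)$ is the largest $k$ for which $G$ has a $k$-cube, or $0$ if there is none. For a class $\mathscr N$ we put $\beta(\mathscr N)=\sup_{G\in\mathscr N}\beta(G)$.

We abbreviate $x_{\{i\}}$ by $x_i$. A $k$-cube contains cubes of all smaller dimensions.

**Example 5.** A tree with at least two leaves has breadth one. Indeed, in a $2$-cube the vertices $\operatorname{lca}(x_\emptyset x_1)$ and $\operatorname{lca}(x_\emptyset x_2)$ are incomparable ancestors of $x_\emptyset$.

At the other extreme, let $W_k$ be the Hasse diagram of the power set of $[k]$, with a leaf $x_A$ attached to each vertex $A$. Then $\operatorname{lca}(x_Bx_C)=B\cup C$ for $B\neq C$, and so these leaves form a $k$-cube.

Let $Q_k$ be the acyclic relation consisting of all $(p,q)$ with $\operatorname{lca}(p)\prec\operatorname{lca}(q)$ in $W_k$.

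**Lemma 6.** *A DAG contains a realization of $Q_k$ if and only if it has a $k$-cube.*

*Proof.* By (1), all comparisons between LCAs of leaves of a $k$-cube agree with those in $W_k$. This proves the *if*-direction.

Conversely, suppose that leaves $x_A$ satisfy the constraints of $Q_k$. Let $B\ne C$ and put $D=B\cup C$. If $A\subseteq D$, then $x_Ax_A<x_Bx_C$ is a constraint, so $x_A\preceq\operatorname{lca}(x_Bx_C)$. In particular, this holds for $A=D$. If $A\not\subseteq D$, then $x_Bx_C<x_Ax_D$ is a constraint. Hence $\operatorname{lca}(x_Bx_C)$ is not above both $x_A$ and $x_D$, and so it is not above $x_A$. ∎

The next lemma uses the usual representation of a semilattice by sets.

**Lemma 7.** *If $Q$ is realized by a DAG with $k$ vertices, then every DAG with a $k$-cube contains a realization of $Q$.*

*Proof.* Let $H$ be a DAG on $Y$ with vertex set $[k]$ that realizes $Q$, and let $(x_A)$ be a $k$-cube in $G$. For $y\in Y$, let $A_y$ be the set of vertices of $H$ that are not ancestors of $y$, and put $f(y)=x_{A_y}$. The map $f$ is injective, since $y\in A_{y'}\setminus A_y$ for $y'\ne y$.

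Let $cd\in\operatorname{supp}_Q^+$. The inclusion $A_y\subseteq A_c\cup A_d$ says that every common ancestor of $c$ and $d$ lies above $y$. For $c\ne d$ we thus obtain
$$y\preceq_H\operatorname{lca}_H(cd)\iff A_y\subseteq A_c\cup A_d\iff f(y)\preceq_G\operatorname{lca}_G(f(c)f(d)).$$
For $c=d$, both outer statements mean $y=c$. By (1), the map $f$ therefore preserves and reflects all comparisons between LCAs of members of $\operatorname{supp}^+_Q$. ∎

We conclude this section by showing that the usual measures of simplicity bound the breadth.

**Lemma 8.** *Let $G$ have a $k$-cube, where $k\ge3$. Then $G$ has a directed path with $k$ arcs and a complete minor on $k$ vertices, and its level is at least $k-2$.*

*Proof.* The vertex $x_\emptyset$ and the vertices $\operatorname{lca}(x_\emptyset x_{[i]})$, $i\in[k]$, form a strictly increasing chain. This gives the path.

Let $V_i$ be the set of vertices that lie above $x_i$ but above no $x_j$ with $j\in[k]\setminus\{i\}$. The sets $V_i$ are disjoint. Each is connected, since a path from a vertex of $V_i$ to $x_i$ stays in $V_i$. For $i\neq j$, the vertex $\operatorname{lca}(x_ix_j)$ lies above exactly two of $x_1,\dots,x_k$. By minimality, it has one child in $V_i$ and another in $V_j$. This gives the minor.

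Some block $K$ also has a complete minor on $k$ vertices. Delete the vertices with at least two in-arcs in $K$. What remains of $K$ is a forest, because every cycle in a DAG has a vertex with two in-arcs on that cycle. A forest has no triangle minor, so at least $k-2$ vertices were deleted. ∎

## 4 Forcing Cubes

We now show that large cubes cannot be avoided efficiently, even when the constraints have a realization of the following very simple form.

**Definition 9 (Diamond).** A *diamond* is a network with exactly four inner vertices $\rho,p,q,\eta$, joined by the arcs $\rho\to p$, $\rho\to q$, $p\to\eta$ and $q\to\eta$. Each leaf has exactly one parent, which is $p$, $q$ or $\eta$, and each of these three vertices has a leaf child.

Diamonds are planar and normal and have exactly one hybrid.

The proof below represents sets of labels by leaves. A realization of small breadth then singles out a short list of labels for each vertex. Decoding such lists by a random choice is the standard way of using Theorem 3, for example in promise constraint satisfaction [4].

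**Theorem 10.** *For every $k\ge1$, it is NP-hard to distinguish the following two cases for an acyclic relation $R$.*

*(a) $R$ is realized by a diamond.*

*(b) Every DAG that realizes $R$ has a $k$-cube.*

*Proof.* Apply Theorem 3 with $\delta=1/(2k^2)$. Given a Label Cover instance, take three leaves $h,l,r$ and a leaf $x_{w,A}$ for each $w\in U\cup V$ and each $A$ with $\emptyset\ne A\subsetneq\Sigma$. In addition, put
$$x_{w,\emptyset}=h\quad(w\in U\cup V),\qquad x_{u,\Sigma}=l\quad(u\in U),\qquad x_{v,\Sigma}=r\quad(v\in V).$$
The relation $R$ consists of the following constraints.

- **(A1)** $x_{w,C}\,x_{w,C}<x_{w,A}\,x_{w,B}$ for all $w$, all distinct $A,B\subseteq\Sigma$ and all $C\subseteq A\cup B$.
- **(A2)** $hh<x_{u,A}\,x_{v,B}$ and $x_{u,A}\,x_{v,B}<lr$ for all edges $uv$ and all non-empty $A,B\subseteq \Sigma$ with $\pi_{uv}(A)\cap B=\emptyset$.

Since $\Sigma$ is fixed, $R$ can be constructed in polynomial time. Note that $A=B=\Sigma$ is impossible in (A2). Hence each constraint leads from a singleton to a two-element set other than $lr$, or from such a set to $lr$. Thus $R$ is acyclic.

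Suppose first that $\lambda$ satisfies all edges. Construct a diamond as follows. If $\lambda(w)\in A$, attach $x_{w,A}$ to $p$ when $w\in U$ and to $q$ when $w\in V$. Attach all other leaves to $\eta$. In particular, $l,r,h$ are attached to $p,q,\eta$, respectively, and $\operatorname{lca}(lr)=\rho$.

Consider (A1) with $w\in U$; the case $w\in V$ is symmetric. If $\lambda(w)\in A\cup B$, then $\operatorname{lca}(x_{w,A}x_{w,B})=p$, which lies above $x_{w,C}$. Otherwise, all three leaves are children of $\eta$. Hence (A1) holds. In (A2), we cannot have both $\lambda(u)\in A$ and $\lambda(v)\in B$. Therefore $\operatorname{lca}(x_{u,A}x_{v,B})\in\{p,q,\eta\}$, and both constraints hold. This proves (a).

Suppose now that no labeling satisfies more than a $\delta$-fraction of the edges, and let $G$ realize $R$. Fix $w$ and an ancestor $t$ of $h$. The family $\{A\mid x_{w,A}\preceq t\}$ contains $\emptyset$. By (1) and (A1), whenever it contains distinct sets $A$ and $B$, it contains all subsets of $A\cup B$. It is therefore the power set of some $\Sigma_w(t)\subseteq\Sigma$, that is,
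$$x_{w,A}\preceq t\iff A\subseteq\Sigma_w(t). \tag{2}$$

Call $S\subseteq\Sigma$ *spanning for $w$* if every ancestor $t$ of $h$ with $S\subseteq\Sigma_w(t)$ satisfies $\Sigma_w(t)=\Sigma$. The set $\Sigma$ is spanning. The empty set is not, because $\Sigma_w(h)=\emptyset$. For each $w$, choose an inclusion-minimal spanning set $S_w$.

We claim that $\pi_{uv}(S_u)\cap S_v\ne\emptyset$ for every edge $uv$. Otherwise, (A2) applies to $t=\operatorname{lca}(x_{u,S_u}x_{v,S_v})$ and gives $h\prec t\prec\operatorname{lca}(lr)$. Since $S_u$ and $S_v$ are spanning, $t$ lies above $x_{u,\Sigma}=l$ and $x_{v,\Sigma}=r$. This contradicts (1).

If all $S_w$ had at most $k$ elements, then choosing each $\lambda(w)\in S_w$ uniformly and independently would satisfy each edge with probability at least $1/k^2>\delta$. This is impossible. Hence we can fix $w$ such that $S=S_w$ has more than $k$ elements.

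It remains to show that the leaves $x_{w,A}$ with $A\subseteq S$ form an $|S|$-cube. Let $B,C\subseteq S$ be distinct. By (A1), the vertex $t_0=\operatorname{lca}(x_{w,B}x_{w,C})$ is well-defined and lies above $h$. Moreover, $B\cup C\subseteq\Sigma_w(t_0)$. By (2), it suffices to show that $\Sigma_w(t_0)$ contains no $\sigma\in S\setminus(B\cup C)$.

Assume that it contains such a $\sigma$. Let $t$ be any ancestor of $h$ with $S\setminus\{\sigma\}\subseteq\Sigma_w(t)$. Then $t$ lies above $x_{w,B}$ and $x_{w,C}$, hence above $t_0$, and hence above $x_{w,\{\sigma\}}$. It follows that $S\subseteq\Sigma_w(t)$, and so $\Sigma_w(t)=\Sigma$. Thus $S\setminus\{\sigma\}$ is spanning, contrary to the minimality of $S$. This proves (b). ∎

By Lemma 7, for any fixed realizable relation $Q$, we may replace (b) by "every DAG that realizes $R$ contains a realization of $Q$". Theorem 10 and Lemma 8 also yield the following result, which needs no closure assumption.

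**Corollary 11.** *$\mathrm{REAL}(\mathscr N)$ is NP-hard for every class $\mathscr N$ of finite breadth that contains all diamonds. In particular, this holds for planar networks and, for each fixed $k$, for networks*

- *of level at most $k$, or with at most $k$ hybrids, where $k\ge1$;*
- *of treewidth at most $k$, where $k\ge2$;*
- *whose directed paths have at most $k$ arcs, where $k\ge3$;*
- *with at most $k$ inner vertices, where $k\ge4$.*

## 5 The Trichotomy

In this section, we classify the classes that are insensitive to which taxa have been sampled.

**Definition 12 (Leaf-closed).** A class $\mathscr N$ of networks is *leaf-closed* if the following holds for every $N\in\mathscr N$ on $X$.

- **(L1)** Attaching a new leaf to an inner vertex of $N$, or giving a leaf of $N$ two new children, yields a member of $\mathscr N$.
- **(L2)** For every non-empty $Y\subseteq X$, there is some $N'\in\mathscr N$ on $Y$ such that $\trianglelefteq_{N'}$ is the restriction of $\trianglelefteq_N$ to $\mathcal P_2(Y)$.

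For (L2), it suffices that $\mathscr N$ is closed under deleting all vertices that have no descendant in $Y$, with or without suppressing redundant vertices afterwards. For example, level-$k$ networks, planar networks and networks with at most $k$ hybrids form leaf-closed classes.

We first record that BUILD [1] extends to the equalities and singletons allowed by Definition 1.

**Lemma 13.** *Realizability by a tree can be decided in polynomial time.*

*Proof.* Reject if $R$ contains a constraint $(ab,cc)$ with $ab\ne cc$, and ignore the constraints $(cc,cc)$. Call $(p,q)\in R$ *strict* if $(q,p)\notin\operatorname{tc}(R)$. All other constraints lie on cycles of $R$. It therefore suffices to ensure $\operatorname{lca}(p)\preceq\operatorname{lca}(q)$ for all constraints, with strict inequality for the strict ones.

Start with $Y=X$. If $|Y|\ge2$, compute by repeated merging the finest partition of $Y$ that obeys two rules for each constraint $(ab,cd)$ with $a,b,c,d\in Y$:

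1. If the constraint is strict, then $a$ and $b$ lie in one part.
2. If $c$ and $d$ lie in one part, then this part also contains $a$ and $b$.

Reject if there is only one part. Otherwise, recurse on the parts and join the resulting trees under a new root.

If a tree realizes $R$, then the children of the LCA of $Y$ define a partition with at least two parts that obeys both rules. So the algorithm does not reject. Conversely, suppose it succeeds, and let $Y$ be the set at which $c$ and $d$ are separated. The second rule, applied at the earlier steps, gives $a,b\in Y$. Hence $\operatorname{lca}(ab)\preceq\operatorname{lca}(cd)$, and the first rule ensures strictness where required. ∎

We now prove our main result.

**Theorem 14 (Trichotomy).** *Let $\mathscr N$ be a leaf-closed class of networks that contains all phylogenetic trees. Then exactly one of the following holds.*

1. *$\beta(\mathscr N)=1$. The relations realized in $\mathscr N$ are precisely those realized by trees, and $\mathrm{REAL}(\mathscr N)$ is in $\mathrm P$.*
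2. *$2\le\beta(\mathscr N)<\infty$. The relations realized in $\mathscr N$ lie strictly between those realized by trees and those realized by DAGs. The problem $\mathrm{REAL}(\mathscr N)$ is NP-hard, even for acyclic relations.*
3. *$\beta(\mathscr N)=\infty$. The relations realized in $\mathscr N$ are precisely those realized by DAGs, and $\mathrm{REAL}(\mathscr N)$ is in $\mathrm P$.*

*Proof.* Suppressing vertices of out-degree one in a tree does not change the relations it realizes. Hence every relation realized by a tree is realized in $\mathscr N$.

Suppose first that $\beta(\mathscr N)=1$. Assume that some $N\in\mathscr N$ has a vertex with two incomparable ancestors. Choose a $\preceq$-maximal such vertex $\eta$, with incomparable ancestors $p$ and $q$. By maximality, the ancestors of $p$ form a chain. Hence $p$ and $q$ have a least common ancestor $\rho$ that lies below all their other common ancestors.

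Attach new leaves $x_1,x_2,x_{\{1,2\}}$ to $p,q,\rho$, respectively. Let $x_\emptyset$ be $\eta$ if $\eta$ is a leaf, and a new child of $\eta$ otherwise. Then $\operatorname{lca}(x_\emptyset x_1)=p$ and $\operatorname{lca}(x_\emptyset x_2)=q$, while the other four pairs have LCA $\rho$. By (L1), we have found a $2$-cube in a member of $\mathscr N$, a contradiction.

Thus, in each $N\in\mathscr N$, the ancestors of every vertex form a chain. Deleting the shortcuts of $N$ gives a tree with the same ancestor order, which realizes the same relations. Statement 1 now follows from Lemma 13.

Suppose next that $2\le\beta(\mathscr N)<\infty$. Take a $2$-cube in some $N\in\mathscr N$, and put
$$p=\operatorname{lca}(x_\emptyset x_1),\qquad q=\operatorname{lca}(x_\emptyset x_2),\qquad \rho=\operatorname{lca}(x_1x_2).$$
The vertices $p$ and $q$ are incomparable. By (1), their common ancestors are exactly the ancestors of $\rho$. Using (L1), turn $x_\emptyset$ into an inner vertex $\eta$ and attach arbitrarily many new leaves to $p$, $q$ and $\eta$. The LCAs of these leaves, and the order among these LCAs, are the same as in a diamond. By (L2), every relation realized by a diamond is therefore realized in $\mathscr N$.

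Theorem 10 with $k=\beta(\mathscr N)+1$ now gives NP-hardness. By Lemma 6 and (L2), the relation $Q_2$ is realized in $\mathscr N$ but by no tree. The relation $Q_k$ is realized by $W_k$ but by no member of $\mathscr N$. This proves Statement 2.

Finally, suppose that $\beta(\mathscr N)=\infty$. By Lemma 7 and (L2), every realizable relation is realized in $\mathscr N$. Statement 3 follows from Theorem 2. ∎

**Remark.** Aho et al. allow only constraints $ab<cd$ with $a\ne b$ and $c\ne d$. The hardness in Statement 2 persists under this restriction. Give each leaf $z$ in the proof of Theorem 10 a twin $z'$, and replace each constraint $zz<xy$ by $zz'<xy$. The new constraints imply the old ones. In case (a), they are realized after each leaf $z$ is replaced by a vertex with the two children $z$ and $z'$, which (L1) permits.

## 6 Binary Networks, Tree-Child Networks and Hybrids

Theorem 14 does not apply to binary networks, which violate (L1), or to tree-child networks, where deleting leaves can destroy the defining property. In this section, we give a reduction that covers both. It also replaces the constant gap of Theorem 10 by a polynomial gap for the level.

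**Definition 15 (Unicyclic network).** A *unicyclic network* consists of two internally disjoint directed paths from the root to a hybrid, called the *left* and *right side*, together with pendant binary trees, which may be single leaves. Each side has at least one interior vertex, and one tree hangs from each interior vertex. One further tree, the *bottom tree*, hangs from the hybrid.

Unicyclic networks are binary and normal and have one hybrid. The *caterpillar* on a sequence of leaves is the binary tree in which the LCA of any two leaves is the parent of the later one.

As in [11, 12], we let the two sides represent the two colors in Set Splitting. The additional idea is to stack many copies of the instance along the sides, so that they can all share one hybrid if there is a splitting. If there is none, each copy needs a hybrid that it can share with at most one other copy.

**Theorem 16.** *For every $\varepsilon>0$, it is NP-hard to distinguish the following two cases for an acyclic relation $R$ on $\mathcal P_2(X)$ of size $m=|X|+|R|$.*

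*(a) $R$ is realized by a unicyclic network.*

*(b) Every DAG that realizes $R$ has a vertex of out-degree at least three, is not tree-child, and has level greater than $m^{1-\varepsilon}$.*

*Proof.* Let $(V,E)$ be a Set Splitting instance, and let $M\ge 1$ be an integer to be chosen later. The leaves are $h$, the leaves $l_i,r_i$ for $0\le i\le M$, and the leaves $a_i^t,b_i^t$ for $i\in[M]$ and $t\in V\cup E$. For all $i\in[M]$, the relation $R$ contains the following constraints.

- **(B1)** $hl_{i-1}<hl_i$ and $hl_M<l_0r_0$.
- **(B2)** $ha_i^t<hl_i$ for all $t\in V\cup E$.
- **(B3)** $ha_i^e<a_i^ua_i^v$ and $hl_{i-1}<a_i^ea_i^w$ for all $e=\{u,v,w\}\in E$.
- **(B4)** $a_i^ub_i^u<l_0r_0$ for all $u\in V$.

It also contains the mirror images of (B1)–(B3), obtained by exchanging $a$ with $b$ and $l$ with $r$. Only the pairs $hl_i$ and $hr_i$ can occur on both sides of constraints, and constraints between them increase $i$. Hence $R$ is acyclic.

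Suppose first that there is a splitting. On the left side of a unicyclic network, place single leaves from bottom to top as follows. Begin with $l_0$. Then, for $i=1,\dots,M$ in turn, place

1. the leaves $a_i^e$ for those $e=\{u,v,w\}$ in which $u$ or $v$ is red;
2. the leaves $a_i^u$ for the red $u\in V$;
3. the leaf $l_i$.

Fill the right side in the same way, using $b$, $r$ and blue. The remaining leaves form the bottom tree. It is a caterpillar that starts with $h$ and lists all leaves indexed by edges before those indexed by elements of $V$.

List the leaves of the bottom tree, followed by those of the left side. The LCA of two listed leaves is the parent of the later one, and it rises strictly as the later leaf advances. Moreover, $\operatorname{lca}(l_0r_0)$ is the root. This gives (B1) and (B2).

For the first constraint in (B3), note that $a_i^e$ precedes the later of $a_i^u$ and $a_i^v$, whether or not one of $u,v$ is red. Since $e$ has a red element, $a_i^e$ or $a_i^w$ comes after $l_{i-1}$. This gives the second constraint. The mirror images follow by symmetry. Finally, one of $a_i^u,b_i^u$ lies in the bottom tree and the other on a side, which gives (B4). Thus (a) holds.

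Suppose now that there is no splitting, and let $G$ realize $R$. Put $\rho=\operatorname{lca}(l_0r_0)$, $p_i=\operatorname{lca}(hl_i)$ and $q_i=\operatorname{lca}(hr_i)$. Then $p_0\prec\dots\prec p_M\prec\rho$ and $q_0\prec\dots\prec q_M\prec\rho$. By (1) and (B3), we have the following two facts.

- **(F1)** No vertex $t\prec\rho$ lies above both $l_0$ and $r_0$. In particular, each $p_i$ is incomparable with each $q_j$.
- **(F2)** If $\{u,v,w\}\in E$ and $t$ lies above $a_i^u,a_i^v,a_i^w$, then $p_{i-1}\prec t$. The same holds with $b$ and $q$ in place of $a$ and $p$.

*Out-degree.* Let $\mathcal C$ be the set of $\preceq$-maximal proper descendants of $\rho$. These are pairwise incomparable children of $\rho$. Choose $c,c'\in\mathcal C$ with $p_M\preceq c$ and $q_M\preceq c'$. By (F1), we have $r_0\not\preceq c$ and $l_0\not\preceq c'$, so $c\ne c'$.

Assume that $\mathcal C=\{c,c'\}$. Color $u$ red if $\operatorname{lca}(a_1^ub_1^u)\preceq c$. Otherwise this LCA lies below $c'$ by (B4), and we color $u$ blue. By (F2), a red edge would give $r_0\preceq c$ and a blue edge would give $l_0\preceq c'$. So we have a splitting, a contradiction. Hence $\mathcal C$ has a third element $c''$, and $\rho$ has out-degree at least three.

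*Tree-child property.* If $G$ were tree-child, we could descend from $c''$ to a leaf $x$ by repeatedly passing to a child of in-degree one. Every ancestor of $x$ would then be comparable with $c''$. However, by (B1), (B2) and their mirror images, every leaf lies below $c$ or $c'$. This is a contradiction.

*Level.* Choose a directed path $P$ from $\rho$ through $p_M,\dots,p_0$ to $h$, and a directed path $P'$ from $\rho$ through $q_M,\dots,q_0$ to $h$. By (F1), the first common vertex of $P$ and $P'$ after $\rho$ lies strictly below both $p_0$ and $q_0$. Consequently, one cycle contains the segment of $P$ from $\rho$ to $p_0$ and the segment of $P'$ from $\rho$ to $q_0$. Let $K$ be the block containing this cycle.

Fix $i\in[M]$. By (F2), each of the sets
$$\{u\in V\mid a_i^u\not\preceq p_{i-1}\}\quad\text{and}\quad\{u\in V\mid b_i^u\not\preceq q_{i-1}\}$$
meets every edge. Since there is no splitting, they share an element $u$. Write $a=a_i^u$ and $b=b_i^u$. By (B2), we have $a\prec p_i$ and $b\prec q_i$.

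By (B4) and (F1), we may assume by symmetry that $\operatorname{lca}(ab)$ is not above $l_0$. Then either $\operatorname{lca}(ab)$ is incomparable with $p_i$, or it lies below $p_i$. In the latter case, $p_i$ is an ancestor of $b$ that is incomparable with $q_i$. After possibly exchanging the two sides, we therefore have a vertex $t\prec\rho$ that lies above $a$ and is incomparable with $p_i$.

Let $P_1$ follow $P$ from $\rho$ to $p_i$ and then continue to $a$. Let $P_2$ be a directed path from $\rho$ through $t$ to $a$. Note that $p_i$ is not on $P_2$. Let $\sigma$ be the last vertex of $P_1$ before $p_i$ that lies on $P_2$, and let $\eta_i$ be the first such vertex after $p_i$. The segments of $P_1$ and $P_2$ from $\sigma$ to $\eta_i$ form a cycle. This cycle contains the arc of $P$ that enters $p_i$, and so it lies in $K$. Hence $\eta_i$ has two in-arcs in $K$. Moreover, $a\preceq\eta_i\prec p_i$, and thus $\eta_i\not\preceq p_{i-1}$.

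In summary, for each $i\in[M]$ there is a vertex $\eta_i$ with two in-arcs in $K$ such that $i$ is the least index with $\eta_i\preceq p_i$ or the least index with $\eta_i\preceq q_i$. A vertex can serve at most two indices, so $G$ has level at least $M/2$.

Finally, $m\le CM(|V|+|E|)$ for an absolute constant $C$. We may assume $\varepsilon<1$. Taking $M=\lceil(3C(|V|+|E|))^{1/\varepsilon}\rceil$ gives a polynomial reduction with $M/2>m^{1-\varepsilon}$. ∎

**Corollary 17.**

1. *$\mathrm{REAL}(\mathscr N)$ is NP-hard whenever $\mathscr N$ contains all unicyclic networks and each of its members is binary or tree-child. This includes the classes of binary, tree-child and normal networks.*
2. *Unless $\mathrm P=\mathrm{NP}$, neither the minimum level nor the minimum number of hybrids of a realization can be approximated within $m^{1-\varepsilon}$ in polynomial time.*

Statement 1 also covers the binary galled, orchard, reticulation-visible and tree-based networks, since these classes contain the unicyclic networks. The exponent in Statement 2 is optimal. Indeed, Lemma 13 recognizes the inputs with optimum zero, and Theorem 2 provides a realization with at most $2m$ vertices for all other realizable inputs.

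## 7 Embedded Triplets

We now turn to the classical notion of display, called (T2) in [13]. A binary network *displays* the triplet $ab|c$ if it contains a subdivision of it. That is, there are distinct vertices $u,v$ and directed paths $v\leadsto u$, $u\leadsto a$, $u\leadsto b$ and $v\leadsto c$ that meet only in their prescribed common ends.

Every triplet set on $n\geq 3$ leaves is displayed by a binary network with $n-1$ hybrids [11, Sec. 3]. To show that little more can be guaranteed, we use the following consequence of the usual decomposition of a block into sides, as in [11].

**Lemma 18.** *Let $N$ be a binary network of level $k$ on $X$, where $|X|\ge2$. Then $X$ can be partitioned into at least two parts, and the parts can be distributed into at most $5k+2$ linearly ordered groups, such that the following holds. Write $x\sim y$ if $x$ and $y$ lie in the same part. For every displayed triplet $ab|c$:*

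- **(P1)** *If $a\sim c$, then $a\sim b$.*
- **(P2)** *If $a\not\sim b$ and the parts of $a$ and $c$ lie in the same group, then the part of $a$ is strictly lower than the part of $c$.*

*Proof.* Let $K$ be the subgraph induced by the vertices that can be reached from the root without using a cut arc. Consider a subdivision of $ab|c$. If $a$ and $c$ lie below a cut arc, then so does $v$, since otherwise the paths from $v$ to $a$ and to $c$ would both use that arc. In this case, the whole subdivision lies below the arc.

If only one arc leaves $K$, we may therefore pass to the subnetwork below it. Repeating this, we may assume that at least two arcs leave $K$. Take as parts the leaf sets below these arcs. The preceding observation proves (P1). If $K$ consists of the root alone, let each of the two parts form its own group. Then (P2) follows from (P1).

Otherwise, $K$ has no cut arc and has maximum degree at most three, so it is a block. Let $j\le k$ be the number of its hybrids. Within $K$, every other vertex is either a *branch vertex* of out-degree two or a *path vertex* of in- and out-degree one. Comparing the sums of in- and out-degrees shows that the number of branch vertices is $j-1+z$, where $z\le j$ counts the hybrids of out-degree zero in $K$. Each maximal directed path of path vertices is followed by an arc into a hybrid or a branch vertex. There are thus at most $4j$ such paths.

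Each part hangs from its own hybrid or path vertex. Form one group for each hybrid that carries a part, and one group for each maximal path, ordered from bottom to top. This gives at most $5k$ groups.

In the situation of (P2), we have $a\not\sim c$ by (P1). So the parts of $a$ and $c$ hang from distinct vertices $\alpha$ and $\gamma$ of one maximal path. Assume that $\gamma\prec\alpha$. Since $a\not\sim b$, the vertex $u$ lies in $K$. Hence $u\leadsto a$ contains $\alpha$, and $\alpha\prec v$. The path $v\leadsto c$ contains $\gamma$. All vertices of the maximal path have in-degree one, so $v\leadsto c$ also contains $\alpha$. This contradicts disjointness. ∎

**Theorem 19.** *For every $\varepsilon>0$, it is NP-hard to distinguish the following two cases for a set $\mathscr T$ of triplets on $n$ leaves.*

*(a) $\mathscr T$ is displayed by a unicyclic network.*

*(b) Every binary network that displays $\mathscr T$ has level greater than $n^{1-\varepsilon}$.*

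*Proof.* Let $(V,E)$ be a Set Splitting instance with $V=[s]$, and let $M\ge1$. The leaves are $h,o$ and $l_i,r_i,z_i^u,a_i^u,b_i^u,g_i^e$ for $i\in[M]$, $u\in V$ and $e\in E$. The set $\mathscr T$ consists of the following triplets.

- **(C1)** $z_i^ua_i^u|z_j^u$ and $z_j^ub_j^u|z_i^u$ for all $u$ and all $j<i$.
- **(C2)** $a_i^ul_i|z_i^u$ and $b_i^ur_i|z_i^u$ for all $u$ and $i$.
- **(C3)** $z_i^ug_i^e|z_i^v$ and $g_i^eh|z_i^w$ for all $e=\{u,v,w\}\in E$ and all $i$.
- **(C4)** $hr_i|l_i$ and $ho|r_i$ for all $i$, and $hy|o$ for all leaves $y\notin\{h,o\}$.

Suppose first that there is a splitting. Let $T_i$ be a caterpillar on the following leaves: $l_i$, the leaves $a_i^u$ and $z_i^u$ with $u$ red, and the leaves $g_i^e$ for those $e=\{u,v,w\}$ in which both $u$ and $v$ are red. The leaves $z_i^u$ come last, in increasing order of $u$. Define $T_i'$ in the same way, using $r_i$, $b_i^u$ and blue.

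From bottom to top, hang $T_1,\dots,T_M,o$ on the left side and $T'_M,\dots,T'_1$ on the right side. The remaining leaves, including $h$, form an arbitrary binary bottom tree. This unicyclic network displays $xy|z$ in each of the following situations.

(i) The leaves $x,y$ lie in one pendant tree and $z$ lies outside it.

(ii) All three lie in one caterpillar, and $z$ is the latest of them.

(iii) One of $x,y$ lies in the bottom tree, the other lies on a side, and $z$ lies on the opposite side or in a higher tree of the same side.

For (iii), route the path to the bottom tree along the side that carries the other leaf of $\{x,y\}$.

If $u$ is red, the two triplets in (C1) are displayed by (i) and (iii), respectively, and those in (C2) by (ii) and (iii). If $u$ is blue, the roles of the two triplets are exchanged in both cases. For (C1), this uses the reversed order on the right side.

Consider (C3). If $u$ and $v$ have the same color, then $w$ has the other color, and the two triplets are displayed by (ii) and (iii). If they have different colors, then $g_i^e$ lies in the bottom tree, and the triplets are displayed by (iii) and (i). Each triplet in (C4) is displayed by (i) or (iii). Thus (a) holds.

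Suppose now that there is no splitting. Let $N$ be a binary network of level $k$ that displays $\mathscr T$, and apply Lemma 18. We show that $M\le s(5k+2)$.

Call $i$ *bad for $u$* if $z_i^u\not\sim a_i^u$ and $z_i^u\not\sim b_i^u$. If $j<i$ are both bad for $u$, then the parts of $z_i^u$ and $z_j^u$ lie in different groups. Otherwise, (C1) and (P2) would make each part strictly lower than the other. So at most $5k+2$ indices are bad for each $u$.

Assume that $M>s(5k+2)$. Then some $i$ is bad for no $u$. By (C2) and (P1), every $u$ satisfies $z_i^u\sim l_i$ or $z_i^u\sim r_i$. Color $u$ red if $z_i^u\sim l_i$, and blue otherwise. Some edge $e=\{u,v,w\}$ is monochromatic, so $z_i^u\sim z_i^v\sim z_i^w$.

By (C3) and (P1), this part contains $g_i^e$, and then also $h$. Hence $h\sim l_i$ or $h\sim r_i$. Applying (P1) to (C4), we obtain first $h\sim r_i$, then $h\sim o$, and finally $h\sim y$ for every leaf $y$. This is impossible, as there are at least two parts.

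We conclude that $k\ge(M/s-2)/5$, while $n=2+M(2+3s+|E|)$. Taking $M$ to be a sufficiently large fixed power of $s+|E|$ gives $k>n^{1-\varepsilon}$ and a polynomial reduction. ∎

Consequently, unless $\mathrm P=\mathrm{NP}$, neither the minimum level nor the minimum number of hybrids of a binary network displaying given triplets can be approximated within $n^{1-\varepsilon}$ in polynomial time. BUILD and the network of [11] together achieve the factor $n-1$.

## 8 Discussion and Outlook

Lindeberg et al. [13] suggested strengthening their two conditions for realizability so as to characterize realizability within a given class. Unless $\mathrm P=\mathrm{NP}$, Theorem 14 rules out efficiently checkable conditions of this kind for every leaf-closed class that lies strictly between trees and DAGs in expressive power. Corollary 17 rules them out for binary, tree-child and normal networks. Several questions remain.

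**Other Classes.** Our results leave open classes of infinite breadth that are not leaf-closed and are not covered by Corollary 17. The non-binary versions of orchard, tree-based and reticulation-visible networks are natural cases to examine next.

**Restricted Inputs.** Our hard instances leave most pairs of LCAs uncompared. In contrast, complete information permits efficient reconstruction in several classes [10]. It would be useful to know how much missing information can be tolerated. We also do not know whether the trichotomy persists when the input consists only of the LCA-based triples of [8].

**Triplets.** Theorem 19 determines the optimal approximation exponent for the level, but it does not classify network classes. An analogue of Theorem 14 for embedded triplets would follow the same lines if the following problem were NP-hard for every $k$: distinguish triplet sets displayed by a unicyclic network from triplet sets that force every binary solution to display all triplets on some $k$ leaves.
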